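# A SHORT PROOF OF THE LOG-DENSITY APPROXIMATION FOR RANDOM FUNCTIONS

Claude

*Autonomous unpublished manuscript*

Delaigle and Hall showed that the probability that a random function lies in a small ball is described, to first order, by the densities of its leading principal component scores. We give a short proof of their theorem, under their assumptions and with their rules for choosing dimension. The argument compares distribution functions, one score at a time, and needs no expansion of a multivariate density. It yields an explicit error bound, valid at every radius and in every dimension.

**1. Introduction.** Small-ball probabilities take the place of densities in much of functional data analysis. They are used to define modes by Gasser, Hall and Presnell (1998), and they govern the accuracy of the nonparametric methods described by Ferraty and Vieu (2006). Delaigle and Hall (2010) related them to quantities that can be estimated easily. Suppose that the principal component scores are independent and that the eigenvalues decrease at least exponentially fast. Their main result, Theorem 4.2, attaches a dimension $r$ to each small radius $h$, and shows that a ball of radius $h$ has probability approximately equal to the volume of an $r$-dimensional ellipsoid multiplied by the first $r$ score densities.

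The original proof rests on their Theorem 4.1. There the joint density of $r$ scores is written as an exponential, the exponential of the linear term is expanded in a power series, and every even moment of that term is bounded over an ellipsoid. In the superexponential case the rule for choosing $r$ is then justified by a subsequence argument and a contradiction. The closest later work is that of Bongiorno and Goia (2017), continued by Aubin, Bongiorno and Goia (2022). They allow dependent scores, but assume bounds on all second derivatives of the joint density, which need not exist under the original assumptions. For weighted sums of identically distributed variables, finer asymptotics are available; see, for example, Lifshits (1997) and Rozovsky (2015). Here the summands have different distributions.

In this paper we prove both theorems from a one-dimensional inequality. The probability of a ball depends on each score only through the mass that the score gives to intervals centred at one point. We show that this mass lies between the masses given by two weights, proportional to $e^{-Bw^2}$ and $e^{Bw^2}$. The scores can then be replaced by these weights one at a time. The product of the weights is $e^{\pm B|w|^2}$, which is bounded on the ellipsoid by inspection.

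Ordering distributions by the mass of centred intervals goes back to Birnbaum (1948). Replacing one coordinate at a time is the standard argument for stochastic orders [see Shaked and Shanthikumar (2007)], and stochastic domination has been used to bound small-ball probabilities by, among others, Hu and Paouris (2024). From Delaigle and Hall (2010) we keep the device of conditioning on the tail of the series, and the bound on the mean of that tail. Our contribution is the two-sided comparison (3.1), its use in place of the multivariate expansion, and an explicit form of the dimension rule.

Section 2 gives the assumptions and the theorems, and Section 3 contains the complete proofs. The Appendix records a refinement on which nothing else depends.

**2. Main results and their implications.**

2.1. *Principal components and assumptions.* Let $X$ be a centred, square-integrable random function on a compact interval. Its covariance operator has eigenvalues $\theta_1\ge\theta_2\ge\cdots>0$ and an orthonormal basis of eigenfunctions $\psi_j$. Expand $X$ and a fixed square-integrable function $x$ as
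$$X=\sum_{j\ge1}\theta_j^{1/2}X_j\psi_j,\qquad x=\sum_{j\ge1}\theta_j^{1/2}x_j\psi_j .$$
The scores $X_j$ are assumed to be independent, with densities $f_j$. Then $W_j=X_j-x_j$ has density $g_j(w)=f_j(w+x_j)$, and the small-ball probability is
$$p(h)=P(\|X-x\|\le h)=P\Big(\sum_{j\ge1}\theta_jW_j^2\le h^2\Big).$$

We assume that
$$M=\sup_{j\ge1}E(W_j^2)<\infty,\qquad \sum_{j\ge1}\theta_j<\infty. \tag{2.1}$$
We assume also that $g_j(0)>0$, that $\rho_j=g_j'(0)/g_j(0)$ exists, and that for each $\lambda>0$ there is a finite $A(\lambda)$ such that
$$\Big|\frac{g_j(w)}{g_j(0)}-1-\rho_jw\Big|\le A(\lambda)w^2\qquad\text{for all } j\ge1 \text{ and } |w|\le\lambda. \tag{2.2}$$
These are conditions (4.1)–(4.3) of Delaigle and Hall (2010), apart from their bound on $\sup_j|\rho_j|$, which we do not use.

2.2. *Approximation of the small-ball probability.* Let $v_r=\pi^{r/2}/\Gamma(r/2+1)$ be the volume of the unit ball in $\mathbb R^r$, and write $y_+=\max(y,0)$. For $h>0$ and an integer $r\ge1$, define
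$$D_r(h)=v_rh^r\prod_{j=1}^r\theta_j^{-1/2}f_j(x_j),\qquad S=h^{-2}\sum_{j>r}\theta_jW_j^2,$$
$$q_r(h)=D_r(h)\,E\{(1-S)_+^{r/2}\}.$$

THEOREM 2.1. *Under (2.1) and (2.2) there is a constant $B$, depending only on $M$ and the function $A$, such that for all $h>0$ and $r\ge1$,*
$$e^{-Bh^2/\theta_r}\,q_r(h)\le p(h)\le e^{Bh^2/\theta_r}\,q_r(h). \tag{2.3}$$

In particular, if $h^2/\theta_r\le\lambda^2$ then $p(h)=e^{\omega\lambda^2}q_r(h)$ with $|\omega|\le B$. This is Theorem 4.1 of Delaigle and Hall (2010), with their function $B(\lambda)$ replaced by a constant.

Next we recall their two regimes. The eigenvalue sequence is *exponential* if, for some finite $C$,
$$\sum_{j\ge k}\theta_j\le C\theta_k\qquad\text{for all }k\ge1. \tag{2.4}$$
In that case, for $\lambda>0$ and small $h$, the dimension is
$$r=r(h,\lambda)=\max\{j:h^2/\theta_j\le\lambda^2\}. \tag{2.5}$$

The sequence is *superexponential* if $\theta_{k+1}/\theta_k\to0$. This implies (2.4), since eventually $\theta_{k+1}\le\theta_k/2$. Here the dimension is defined, for small $h$, in terms of positive constants $c_s\to\infty$:

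(2.6) $\quad r=r(h)$ is the least $s$ for which $|\log(h^2/\theta_s)|\le c_s$ or, if there is no such $s$, the integer satisfying $\theta_{r+1}<h^2<\theta_r$.

The original theorem asserts that suitable constants exist. We take
$$c_s=\tfrac12\log\{1+\min(s,\theta_s/\theta_{s+1})\}, \tag{2.7}$$
which are positive and diverge in the superexponential case.

Put $\Theta_j=-\frac12\log\theta_j$ and $\phi_j=\log f_j(x_j)$. The following is Theorem 4.2 of Delaigle and Hall (2010).

THEOREM 2.2. *Assume (2.1) and (2.2). Then*
$$p(h)=D_r(h)\,e^{r\delta_1}=\exp\Big[\tfrac12r\{\log(2\pi eh^2)-\log r+\delta_2\}+\sum_{j=1}^r(\Theta_j+\phi_j)\Big], \tag{2.8}$$
*where the remainders behave as follows.*

(i) *In the superexponential case, with $r$ given by (2.6) and (2.7), we have $r\to\infty$ and $\delta_1,\delta_2\to0$ as $h\to0$.*

(ii) *In the exponential case, with $r$ given by (2.5), we have $r\to\infty$ as $h\to0$ for each $\lambda$, and*
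$$\lim_{\lambda\to\infty}\limsup_{r\to\infty}|\delta_i|=0,\qquad i=1,2,$$
*uniformly over the values of $h$ that correspond to given $r$ and $\lambda$.*

2.3. *Other implications.* The constants at (2.7) involve only the eigenvalues. The same dimension therefore serves for all centres $x$ and all score distributions satisfying the assumptions. The error bound (3.4) below is uniform over any class of centres and distributions that share $M$ and $A$.

Condition (2.2) allows $g_j$ to vanish inside $[-\lambda,\lambda]$, as happens for uniform scores with $x=0$ and $\lambda>\sqrt3$. The exponential representation (6.3) in the original proof is then unavailable, although part (ii) requires large $\lambda$. Working with distribution functions covers this case with no separate argument.

Finally, part (ii) implies that $\delta_1,\delta_2\to0$ even when $\lambda$ is held fixed. We verify this in the Appendix.

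**3. Technical arguments.**

3.1. *Proof of Theorem 2.1.* Put $L=(8M)^{1/2}$, $a=\max\{A(L),L^{-2}\}$ and $B=5a/2$, and let $F_j(t)=P(|W_j|\le t)/\{2g_j(0)\}$. We first show that
$$\int_0^te^{-Bw^2}\,dw\le F_j(t)\le\int_0^te^{Bw^2}\,dw\qquad\text{for all } j\ge1\text{ and }t\ge0. \tag{3.1}$$

The linear term in (2.2) integrates to zero over $[-t,t]$, so
$$|F_j(t)-t|\le at^3/3\qquad\text{for }0\le t\le L. \tag{3.2}$$
By Chebyshev's inequality, $P(|W_j|\le L/2)\ge\frac12$. For $t>L$ it follows that $F_j(t)\le2F_j(L/2)\le L+aL^3/12$. Thus $F_j(t)\le t+at^3/3=\int_0^t(1+aw^2)\,dw$ for every $t\ge0$, which gives the upper bound in (3.1).

For the lower bound let $u=t(1+at^2)^{-1/2}$, so that $u\le t$ and $u\le a^{-1/2}\le L$. Using (3.2) and then substituting $y=w(1+aw^2)^{-1/2}$, we obtain
$$F_j(t)\ge F_j(u)\ge\int_0^u(1-ay^2)\,dy=\int_0^t(1+aw^2)^{-5/2}\,dw\ge\int_0^te^{-Bw^2}\,dw .$$
This proves (3.1).

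Now fix $s\in[0,1)$ and consider the ellipsoid
$$\mathcal E=\Big\{w\in\mathbb R^r:\sum_{j\le r}\theta_jw_j^2\le h^2(1-s)\Big\}.$$
When all coordinates but one are fixed, the section of $\mathcal E$ is empty or an interval $[-t,t]$. By Fubini's theorem, therefore, the mass of $\mathcal E$ under a product measure cannot decrease if one factor is replaced by a measure giving at least as much mass to every such interval. According to (3.1), the three measures
$$g_j(0)e^{-Bw_j^2}\,dw_j,\qquad g_j(w_j)\,dw_j,\qquad g_j(0)e^{Bw_j^2}\,dw_j$$
are in increasing order in this sense. Replacing the $r$ factors in turn gives
$$\int_{\mathcal E}e^{-B|w|^2}\,dw\le\frac{P\{(W_1,\dots,W_r)\in\mathcal E\}}{\prod_{j\le r}g_j(0)}\le\int_{\mathcal E}e^{B|w|^2}\,dw .$$

On $\mathcal E$ we have $|w|^2\le h^2/\theta_r$, and the volume of $\mathcal E$ is $v_rh^r(1-s)^{r/2}\prod_{j\le r}\theta_j^{-1/2}$. Since $g_j(0)=f_j(x_j)$, the probability in the last display lies between the two numbers
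$$e^{\pm Bh^2/\theta_r}D_r(h)(1-s)^{r/2}.$$
By independence, that probability equals $P(\|X-x\|\le h\mid S=s)$. For $s\ge1$ this conditional probability is zero. Averaging over $S$ proves (2.3). $\square$

3.2. *Proof of Theorem 2.2.* Stirling's formula gives
$$\log v_r=\tfrac12r\log(2\pi e/r)+O(\log r). \tag{3.3}$$
Hence $\delta_2=2\delta_1+O(r^{-1}\log r)$ in (2.8), and it suffices to treat $\delta_1$.

In both regimes, (2.1) and (2.4) give $E(S)\le m$, where $m=MC\theta_{r+1}/h^2$. If $r\ge2$ then $y\mapsto(1-y)_+^{r/2}$ is convex and nonincreasing. If also $m\le\frac12$, Jensen's inequality yields
$$1\ge E\{(1-S)_+^{r/2}\}\ge(1-m)^{r/2}\ge e^{-mr}.$$
Combining this with (2.3), we find that
$$|\delta_1|\le B\,\frac{h^2}{r\theta_r}+MC\,\frac{\theta_{r+1}}{h^2} \tag{3.4}$$
whenever $r\ge2$ and the last term is at most $\frac12$.

In case (i), rule (2.6) gives
$$\frac{h^2}{r\theta_r}\le\frac{e^{c_r}}{r},\qquad \frac{\theta_{r+1}}{h^2}\le\max\Big(e^{c_r}\frac{\theta_{r+1}}{\theta_r},\,e^{-c_{r+1}}\Big). \tag{3.5}$$
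Indeed, under the first alternative in (2.6), $e^{-c_r}\le h^2/\theta_r\le e^{c_r}$. Under the second, $h^2<\theta_r$, and $\log(h^2/\theta_{r+1})>c_{r+1}$ because $s=r+1$ fails the test. The second inequality in (3.5) bounds $h$ below by a positive number depending only on $r$, so $r\to\infty$ as $h\to0$. By (2.7), $c_r\to\infty$, $e^{c_r}=o(r)$ and $e^{c_r}=o(\theta_r/\theta_{r+1})$. Both bounds in (3.5) therefore tend to zero, and (3.4) gives $\delta_1\to0$.

In case (ii), rule (2.5) gives $h^2/\theta_r\le\lambda^2<h^2/\theta_{r+1}$. Hence $r\to\infty$ as $h\to0$, and, for $r\ge2$ and $\lambda^2\ge2MC$, (3.4) gives
$$|\delta_1|\le B\lambda^2/r+MC/\lambda^2. \tag{3.6}$$
Letting $r\to\infty$ and then $\lambda\to\infty$ completes the proof. $\square$

## APPENDIX: THE EXPONENTIAL CASE WITH $\lambda$ FIXED

Fix $\lambda>0$ and take $\mu>\lambda$ with $\mu^2\ge2MC$. Let $r=r(h,\lambda)$ and $k=r(h,\mu)\ge r$. For $r<j\le k$ we have $\lambda<h\theta_j^{-1/2}\le\mu$. Therefore, by (2.4),
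$$(k-r)h^2/\mu^2\le\sum_{j>r}\theta_j\le C\theta_{r+1}<Ch^2/\lambda^2,$$
so $k-r$ stays bounded as $h\to0$. Taking $t=L/2$ in (3.1), and recalling that $\frac12\le P(|W_j|\le L/2)\le1$, we see that $g_j(0)$ is bounded away from zero and infinity uniformly in $j$. These facts and (3.3) show that
$$\log\frac{D_k(h)}{D_r(h)}=\log\frac{v_k}{v_r}+\sum_{r<j\le k}\log\{h\theta_j^{-1/2}g_j(0)\}=O(\log r).$$
Applying (3.6) to $k$ and $\mu$, we conclude that
$$\limsup_{h\to0}\,r^{-1}\big|\log\{p(h)/D_r(h)\}\big|\le MC/\mu^2 .$$
Since $\mu$ can be arbitrarily large, $p(h)=D_r(h)e^{o(r)}$.

## REFERENCES

Aubin, J.-B., Bongiorno, E. G. and Goia, A. (2022). The correction term in a small-ball probability factorization for random curves. *J. Multivariate Anal.* **189**.

Birnbaum, Z. W. (1948). On random variables with comparable peakedness. *Ann. Math. Statist.* **19** 76–81.

Bongiorno, E. G. and Goia, A. (2017). Some insights about the small ball probability factorization for Hilbert random elements. *Statist. Sinica* **27** 1949–1965, with subsequent corrections. arXiv:1501.04308.

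Delaigle, A. and Hall, P. (2010). Defining probability density for a distribution of random functions. *Ann. Statist.* **38** 1171–1193. arXiv:1002.4931.

Ferraty, F. and Vieu, P. (2006). *Nonparametric Functional Data Analysis*. Springer, New York.

Gasser, T., Hall, P. and Presnell, B. (1998). Nonparametric estimation of the mode of a distribution of random curves. *J. R. Stat. Soc. Ser. B* **60** 681–691.

Hu, X. and Paouris, G. (2024). Small ball probabilities for simple random tensors. arXiv:2403.20192.

Lifshits, M. A. (1997). On the lower tail probabilities of some random series. *Ann. Probab.* **25** 424–442.

Rozovsky, L. V. (2015). Small deviation probabilities of weighted sums with fast decreasing weights. *Probab. Math. Statist.* **35** 161–178.

Shaked, M. and Shanthikumar, J. G. (2007). *Stochastic Orders*. Springer, New York.
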